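\documentclass{article}
\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{optimisationproblem}{Optimisation Problem}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\clamp}{clamp}

\title{The exact regions of Chatterjee's rank correlation\\ with Spearman's footrule and Gini's gamma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spearman's footrule $\psi$ and Gini's gamma $\gamma$ are built from absolute rank differences, whereas Chatterjee's $\xi$ measures how close one variable is to being a function of the other. We determine all pairs $(\xi,\psi)$ and all pairs $(\xi,\gamma)$ that a bivariate copula can attain. For the footrule, the upper boundary was known and the lower one was left open by Rockel. We show that the lower boundary is traced by a new family of absolutely continuous copulas, given piecewise by hyperbolic functions, and we evaluate the minimum of $\xi+\psi$ in closed form as $-0.1932\ldots$. For Gini's gamma, we parametrise the whole boundary by the fixed point of an explicit contraction with constant $3/4$. In both cases the extremal copulas are unique. The proofs rest on a convex optimisation problem for conditional distribution functions in which the monotonicity constraint is binding. Passing to conditional quantiles removes this constraint and leaves a transport problem from the square to the interval, which we solve.
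\end{abstract}

\section{Introduction and main results}\label{sec1}

Spearman's footrule and Gini's gamma are the classical rank correlations based on absolute differences of ranks; see \cite{GNB} for a review. Let $\CC$ be the set of bivariate copulas. For $(U,V)\sim C\in\CC$, the two coefficients are
\begin{align}
\psi(C)&=6\int_0^1C(u,u)\de u-2=1-3\,\E|U-V|,\label{defpsi}\\
\gamma(C)&=4\int_0^1\bigl(C(u,u)+C(u,1-u)\bigr)\de u-2=2\,\E\bigl[|U+V-1|-|U-V|\bigr].\label{defgamma}
\end{align}
They range over $[-\frac12,1]$ and $[-1,1]$, respectively, and their signs indicate the direction of dependence. Chatterjee's rank correlation \cite{Cha,DSS},
\begin{equation}\label{defxi}
\xi(C)=6\int_0^1\!\!\int_0^1\bigl(\partial_1C(t,v)\bigr)^2\de t\de v-2\in[0,1],
\end{equation}
ignores direction. It vanishes exactly under independence and equals $1$ exactly when $V$ is a function of $U$. How much $\xi$ reveals about a coefficient $\kappa$ is described by the exact region
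\[
\mathcal R_\kappa:=\{(\xi(C),\kappa(C)):C\in\CC\}.
\]

Ansari and Rockel \cite{AR} found this region for Spearman's rho by solving a convex optimisation problem for $\partial_1C$. With the same approach, Rockel \cite{Roc} showed that the upper boundary of $\mathcal R_\psi$ is $\psi=\sqrt\xi$. For the lower boundary he obtained inner and outer approximations, and he left open the underlying problem of minimising $\xi+\mu\psi$ for $\mu>0$. Our first main result solves this problem.

Write $\wedge$ and $\vee$ for minimum and maximum, $x_+:=x\vee0$ and $\clamp(x,l,r):=(x\vee l)\wedge r$. For $b>0$, the linear equation
\begin{equation}\label{eqT}
b\,T(z)+\int_0^1(b-|z-w|)_+\,T(w)\de w=\int_0^1\clamp(z-w+b,0,b)\de w,\qquad z\in[0,1],
\end{equation}
has exactly one continuous solution $T=T_b$. It is piecewise a finite sum of exponentials; see Lemma~\ref{lemT} and Proposition~\ref{propT}. With $w$ and $z$ ranging over $[0,1]$, put
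\begin{equation}\label{xipsib}
\begin{aligned}
\xi_b&:=12\iint_{0<z-w<b}(z-w)\,T_b(w)\bigl(1-T_b(z)\bigr)\de w\de z,\\
\psi_b&:=-\frac54+3\int_0^1T_b(z)^2\de z+6\iint_{z-w>b}T_b(w)\bigl(1-T_b(z)\bigr)\de w\de z,
\end{aligned}
\end{equation}
and let $(\xi_0,\psi_0):=(0,0)$ and $(\xi_\infty,\psi_\infty):=(\frac12,-\frac12)$.

\begin{theorem}[Exact $\xi$-$\psi$-region]\label{thmpsi}
The set $\mathcal R_\psi$ is convex and compact, and
\[
\mathcal R_\psi=\bigl\{(x,y):0\le y\le1,\ y^2\le x\le1\bigr\}\;\cup\bigcup_{b\in[0,\infty]}[\xi_b,1]\times\{\psi_b\}.
\]
On $[0,\infty]$, the map $b\mapsto\xi_b$ is continuous and increasing, and $b\mapsto\psi_b$ is continuous and decreasing. The copula $C_b$ of Section~\ref{sec3} attains $(\xi_b,\psi_b)$, and it is the only copula with $\xi\le\xi_b$ and $\psi\le\psi_b$. For $1\le b<\infty$ and $a:=1/\sqrt{2b}$,
\begin{equation}\label{closed}
\xi_b=-\frac14+\frac38\Bigl(\frac{\tanh a}{a}+\frac1{\cosh^2a}\Bigr),\qquad
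\psi_b=-\frac12+\frac38\Bigl(a\tanh a-\frac{a^2}{\cosh^2a}\Bigr).
\end{equation}
\end{theorem}

Here and below, monotonicity is meant in the weak sense. The arc \eqref{closed} joins $(\xi_1,\psi_1)\approx(0.3089,-0.4565)$ to $(\frac12,-\frac12)$. The parameter $b=\frac12$ gives the largest amount by which $-\psi$ can exceed $\xi$.

\begin{corollary}[Global minimum of $\xi+\psi$]\label{corpsi}
Let $\alpha=\sqrt2/4$, $\beta=\sqrt6/4$, $\nu_1=\alpha\coth\alpha$ and $\nu_2=\frac13\beta\tanh\beta$. Then
\[
\min_{C\in\CC}\bigl(\xi(C)+\psi(C)\bigr)=-\frac16-\frac{2(\nu_1-1)(1+\nu_2)}{3(\nu_1+\nu_2)}=-0.1932\ldots,
\]
and $C_{1/2}$ is the only minimiser.
\end{corollary}

For Gini's gamma, a nonlinear system takes the place of \eqref{eqT}. Let $c\in(0,2)$ and $z_c:=(c-1)_+$. We look for a continuous function $R\colon[0,1]\to[0,1]$ and an odd function $Q\colon\R\to[-1,1]$, with $R=Q=0$ on $[0,z_c]$ and $Q=1$ on $[1,\infty)$, such that
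\begin{align}
(2-c)\,Q(z)&=z-c+\bigl((z+c)\wedge1\bigr)-\int_z^{(z+c)\wedge1}R(w)\de w+\int_0^{(c-z)_+}\bigl(R(w)-Q(z)\bigr)_+\de w,\label{eqQ}\\
R(z)&=\max_{0\le\lambda\le c}\ \frac1{2c-\lambda}\int_{z-\lambda}^zQ(w)\de w,\label{eqR}
\end{align}
for $z\in[z_c,1]$ and $z\in[0,1]$, respectively. There is exactly one such pair; see Lemma~\ref{lemQ}. With
$\Lambda_+(w):=\int_0^1t\wedge Q(c+w)\de t$ and $\Lambda_-(w):=\int_{R(w)}^1t\wedge Q(c-w)\de t$, put
\begin{equation}\label{xigammac}
\begin{aligned}
\tilde\xi_c&:=1-\frac32\int_0^1w\Bigl(\Lambda_+(w)-\Lambda_-(w)+\tfrac12Q(w)^2+Q(w)R(w)\Bigr)\de w,\\
\gamma_c&:=\int_0^1\Bigl(\Lambda_+(w)+\Lambda_-(w)-\tfrac12R(w)^2\Bigr)\de w,
\end{aligned}
\end{equation}
and let $(\tilde\xi_0,\gamma_0):=(0,0)$ and $(\tilde\xi_2,\gamma_2):=(1,1)$. This leads to our second main result.

\begin{theorem}[Exact $\xi$-$\gamma$-region]\label{thmgamma}
The set $\mathcal R_\gamma$ is convex and compact, and
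\[
\mathcal R_\gamma=\bigcup_{c\in[0,2]}[\tilde\xi_c,1]\times\{-\gamma_c,\gamma_c\}.
\]
The maps $c\mapsto\tilde\xi_c$ and $c\mapsto\gamma_c$ are continuous and increasing on $[0,2]$. The copula $D_c$ of Section~\ref{sec3} attains $(\tilde\xi_c,\gamma_c)$, and it is the only copula with $\xi\le\tilde\xi_c$ and $\gamma\ge\gamma_c$.
\end{theorem}

\begin{corollary}[Optimal constants]\label{corgamma}
Every copula satisfies
\[
\gamma(C)^2\le\tfrac43\,\xi(C)\qquad\text{and}\qquad1-\xi(C)\le3\bigl(1-|\gamma(C)|\bigr),
\]
and neither $\frac43$ nor $3$ can be replaced by a smaller number. The difference $\gamma-\xi$ is maximised by $D_{2/3}$ and by no other copula.
\end{corollary}

\begin{remark}\label{remmain}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The key idea is taken from \cite{AR}. As functionals of $\partial_1C$, the coefficient $\xi$ is quadratic and the competing coefficient is linear, so a Lagrange multiplier for the marginal constraint reduces the problem to pointwise optimisation. In \cite{AR}, the pointwise solution is automatically increasing in $v$. This fails here, and Section~\ref{sec3} explains how we deal with it.
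\item In \cite{Roc}, the monotonicity constraint is dropped. The resulting bound gives $\xi+\psi\ge-0.2177\ldots$, to be compared with the sharp value in Corollary~\ref{corpsi}. The upper boundary of $\mathcal R_\psi$ and the endpoint $(\frac12,-\frac12)$, including uniqueness there, are due to \cite{Roc}. What is new in Theorem~\ref{thmpsi} is the entire arc $0<b<\infty$.
\item We do not have a closed form for the solution of \eqref{eqQ}--\eqref{eqR}. However, starting from $R=0$ and applying the two equations in turn approximates $R$ within $(3/4)^n$ after $n$ rounds. The integrands in \eqref{xigammac} are Lipschitz in the values of $Q$ and $R$. Hence the boundary is obtained with error $O((3/4)^n)$, uniformly in $c$.
\item The inequalities in Corollary~\ref{corgamma} are elementary; the point is that their constants are optimal. In particular, $\mathcal R_\gamma$ has corners at $(1,\pm1)$.
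\end{enumerate}
\end{remark}

Exact regions have mostly been studied for pairs of classical coefficients. Examples are Kendall's tau and Spearman's rho \cite{SPT}, and the footrule and Gini's gamma \cite{KM}. The regions of Spearman's rho with the footrule \cite{AR2} and with Gini's gamma \cite{ARS} were recently found by Kantorovich duality. We use the same kind of certificate, and we borrow from \cite{ARS} the treatment of $\gamma$ by signs and magnitudes of centred ranks. For Chatterjee's coefficient, regions are known with Spearman's rho \cite{AR}, Blomqvist's beta \cite{OR} and Blest-type coefficients \cite{Roc2,Roc3}, and within the class of lower semilinear copulas \cite{FLS}. We are not aware of earlier work on $\mathcal R_\gamma$. With Theorems~\ref{thmpsi} and~\ref{thmgamma}, the region is known for each of the four classical coefficients that are affine in the copula: rho, beta, the footrule and gamma.

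Section~\ref{sec2} collects basic facts. Section~\ref{sec3} formulates the optimisation problem and introduces its solutions $C_b$ and $D_c$, whose properties are the subject of Section~\ref{sec4}. Section~\ref{sec5} contains the proofs of the general lemmas and of all statements on the footrule. The statements on Gini's gamma are proved in Section~\ref{sec6}.

\section{Basic dependence concepts}\label{sec2}

We write $\Pi(u,v)=uv$, $M(u,v)=u\wedge v$ and $W(u,v)=(u+v-1)_+$, and we refer to \cite{DS} for background on copulas. For $C\in\CC$, let $h_v(t)$ be a version of $\partial_1C(t,v)=\PP(V\le v\mid U=t)$ that is a distribution function in $v$. The copula is \emph{stochastically increasing} (SI) if $h_v(t)$ can be chosen decreasing in $t$. It is \emph{stochastically decreasing} (SD) if $h_v(t)$ can be chosen increasing in $t$.

Put $H_C(t,v):=\sqrt6\,(h_v(t)-v)$ and define the metric $d(C,D):=\|H_C-H_D\|$, with the norm of $L^2([0,1]^2)$; see also \cite{Sib} for this Hilbert space view of $\xi$. Since $\int_0^uh_v(t)\de t=C(u,v)$, formulas \eqref{defpsi}--\eqref{defxi} become
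\begin{equation}\label{hilbert}
\xi(C)=\|H_C\|^2,\qquad\psi(C)=\langle H_C,H_M\rangle,\qquad\gamma(C)=\tfrac23\langle H_C,H_M-H_W\rangle,
\end{equation}
where $\|H_M\|^2=1$ and $\|H_M-H_W\|^2=3$. In particular, all three coefficients are continuous with respect to $d$, and for $\lambda\in[0,1]$,
\begin{equation}\label{mix}
\xi\bigl((1-\lambda)C+\lambda D\bigr)=(1-\lambda)\xi(C)+\lambda\xi(D)-\lambda(1-\lambda)\,d(C,D)^2.
\end{equation}

From now on, $U$ and $Z$ are independent and uniform on $[0,1]$. We call a measurable function $q\colon[0,1]^2\to[0,1]$ a \emph{quantile representation} of $C$ if $q(t,\cdot)$ is increasing for all $t$ and $(U,q(U,Z))\sim C$. Every copula has one, given by the generalised inverses of $v\mapsto h_v(t)$. In terms of $q$, Chatterjee's coefficient is affine.

\begin{lemma}\label{lemquant}
If $q$ is a quantile representation of $C$, then $\xi(C)=4-12\,\E[Z\,q(U,Z)]$.
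\end{lemma}

The next lemma reduces both regions to their left boundaries. The interpolation argument is the one used in \cite{Roc,OR}.

\begin{lemma}\label{lemfill}
Let $\kappa\in\{\psi,\gamma\}$. Suppose that for each $y\in[\kappa(W),1]$, the minimum $L(y)$ of $\xi$ on $\{C:\kappa(C)=y\}$ is attained. Then $\mathcal R_\kappa=\{(x,y):\kappa(W)\le y\le1,\ L(y)\le x\le1\}$, and this set is convex.
\end{lemma}

\section{A convex optimisation problem}\label{sec3}

A supporting line of $\mathcal R_\psi$ or $\mathcal R_\gamma$ corresponds to a problem of the following form.

\begin{optimisationproblem}\label{opt}
Let $k\colon[0,1]^2\to\R$ be continuous. Over all $C\in\CC$,
\[
\text{minimise}\quad J_k(C):=\xi(C)-12\int_{[0,1]^2}k\de C.
\]
Equivalently \cite[Lemma~1]{AR}, minimise over all measurable $(t,v)\mapsto h_v(t)\in[0,1]$ such that $\int_0^1h_v(t)\de t=v$ for all $v$ and $h_v(t)$ is increasing in $v$.
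\end{optimisationproblem}

By \eqref{defpsi} and \eqref{defgamma}, the two cases of interest are
\begin{align}
k(u,v)&=\tfrac b2|u-v|,& J_k&=\xi+2b\psi-2b,\label{kpsi}\\
k(u,v)&=\tfrac c4\bigl(|u+v-1|-|u-v|\bigr),& J_k&=\xi-\tfrac{3c}2\gamma.\label{kgamma}
\end{align}
If monotonicity in $v$ is ignored, then \eqref{kpsi} with a multiplier $g(v)$ leads to the candidate $h_v(t)=\clamp(g(v)-b\ind_{\{t\le v\}},0,1)$. This function jumps downwards at $v=t$, so it does not come from a copula. For \eqref{kgamma}, the same happens at $v=1-t$.

We therefore keep the multiplier but optimise the conditional quantiles pointwise. By Lemma~\ref{lemquant}, the task becomes to transport the uniform law of $(U,Z)$ to the uniform law of $V$ with maximal surplus $\E[ZV+k(U,V)]$. Monotonicity then holds automatically. The following lemma is the easy half of Kantorovich duality \cite[Ch.~5]{Vil}, combined with \eqref{mix}. Transport from a square to an interval is studied in \cite{CMP}, and a related variational description of conditional quantiles appears in \cite{CCG}.

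\begin{lemma}[Optimality criterion]\label{lemcert}
Let $G\colon[0,1]\to\R$ be continuous, and let $q\colon[0,1]^2\to[0,1]$ be measurable with $q(U,Z)$ uniform on $[0,1]$. Suppose that, for all $(t,z)$, the point $q(t,z)$ maximises
\[
v\mapsto zv+k(t,v)-G(v)\qquad\text{on }[0,1].
\]
Then $q$ is a quantile representation of a copula $C^*$, and $J_k(C)\ge J_k(C^*)+d(C,C^*)^2$ for all $C\in\CC$.
\end{lemma}

Our multipliers are convex conjugates. Let $F$ be continuous and increasing, let $P(s)=\int_0^sF$, and let $I$ be a compact interval. Then $P^*(v):=\max_{s\in I}(sv-P(s))$ is continuous, and convexity of $P$ gives, for $s\in I$,
\begin{equation}\label{young}
sv-P^*(v)\le P(s)\quad\text{for all }v,\qquad\text{with equality at }v=F(s).
\end{equation}
For example, $k(u,v)=buv$ leads to $q(t,z)=F(z+bt)$, where $F$ is the distribution function of $Z+bU$. This is the diagonal band copula of \cite{AR}.

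For the footrule, the noise $Z$ is shifted by $b$ whenever $U$ falls below a threshold that depends on $Z$. For continuous $T\colon[0,1]\to\R$, put
\begin{equation}\label{defF}
F_T(s):=\int_0^1\Bigl((1-T(w))\ind_{\{w\le s\}}+T(w)\ind_{\{w+b\le s\}}\Bigr)\de w.
\end{equation}
If $0\le T\le1$, this is the continuous distribution function of $Z+b\ind_{\{U\le T(Z)\}}$.

\begin{lemma}\label{lemT}
For $b>0$, equation \eqref{eqT} has a unique continuous solution $T_b$. It is increasing, takes values in $[0,1]$, and satisfies, with $F_b:=F_{T_b}$,
\begin{equation}\label{avg}
T_b(z)=\frac1b\int_z^{z+b}F_b(s)\de s\qquad\text{and}\qquad T_b(z)+T_b(1-z)=1.
\end{equation}
\end{lemma}

For $0<b<\infty$, we define $C_b$ as the copula of $(U,q_b(U,Z))$, where
\begin{equation}\label{defq}
q_b(t,z):=\begin{cases}F_b(z+b),&t\le T_b(z),\\ F_b(z),&t>T_b(z).\end{cases}
\end{equation}
Note that $q_b(U,Z)$ is uniform by the probability integral transform. We set $C_0:=\Pi$, and we let $C_\infty$ be the copula with density $2$ on the squares $[0,\frac12]\times[\frac12,1]$ and $[\frac12,1]\times[0,\frac12]$.

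For Gini's gamma, we use the centred variables $X:=2U-1$ and $N:=2Z-1$. Given a solution $(Q,R)$ of \eqref{eqQ}--\eqref{eqR}, define for $s\in[-1,1]$ and $w\in[0,1]$
\begin{equation}\label{defp}
p(s,w):=\begin{cases}
\clamp\bigl(s,Q(w),Q(w+c)\bigr),&s\ge0,\\
Q(w),&-R(w)<s<0,\\
s\vee Q(w-c),&s<0,\ s\le-R(w),
\end{cases}
\end{equation}
and put $p(s,w):=-p(-s,-w)$ for $w\in[-1,0)$.

\begin{lemma}\label{lemQ}
For $c\in(0,2)$, the system \eqref{eqQ}--\eqref{eqR} has a unique solution. The function $Q$ is continuous and increasing, and $Q(w-c)\le R(w)\le Q(w)$ on $[0,1]$. The random variable $p(X,N)$ is uniform on $[-1,1]$.
\end{lemma}

For $0<c<2$, we define $D_c$ as the copula of $\bigl(U,\frac12(1+p(X,N))\bigr)$. We set $D_0:=\Pi$ and $D_2:=M$.

\begin{theorem}[Solution to Optimisation Problem~\ref{opt}]\label{thmopt}
For all $C\in\CC$, $b\in[0,\infty)$ and $c\in[0,2]$,
\begin{enumerate}[label=(\roman*),font=\upshape]
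\item $\xi(C)+2b\,\psi(C)\ge\xi(C_b)+2b\,\psi(C_b)+d(C,C_b)^2$,
\item $\xi(C)-\frac{3c}2\gamma(C)\ge\xi(D_c)-\frac{3c}2\gamma(D_c)+d(C,D_c)^2$.
\end{enumerate}
\end{theorem}

\section{Properties of the new copula families}\label{sec4}

We first solve \eqref{eqT}. In the next statement, functions on $[0,1]$ are extended by $0$ to the left of $0$ and by $1$ to the right of $1$.

\begin{proposition}[Explicit threshold]\label{propT}
For $b>0$, the function $T_b$ is the only piecewise $C^2$ function $T\in C^1[0,1]$ that satisfies
\begin{equation}\label{delay}
b\,T''(z)=2T(z)-T(z-b)-T(z+b)
\end{equation}
for all but finitely many $z\in(0,1)$, together with
\begin{equation}\label{bc}
T(z)+T(1-z)=1\qquad\text{and}\qquad b\,T'(0)=\int_0^{b\wedge1}(1-T(w))\de w.
\end{equation}
Let $n=\lfloor1/b\rfloor$ and $\ell=1-nb$. Put $m=n+1$ for $z\in(0,\ell)$ and $m=n$ for $z\in(\ell,b)$. Then, for $j=1,\dots,m$,
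\begin{equation}\label{modes}
T_b\bigl(z+(j-1)b\bigr)=\frac j{m+1}+\sum_{i=1}^m\sin\Bigl(\frac{ij\pi}{m+1}\Bigr)\bigl(A_{m,i}\,e^{\omega_{m,i}z}+B_{m,i}\,e^{-\omega_{m,i}z}\bigr),
\end{equation}
where $\omega_{m,i}=\frac2{\sqrt b}\sin\frac{i\pi}{2m+2}$. The coefficients, at most $4n+2$ in number, are uniquely determined by the linear conditions \eqref{bc} and $T\in C^1[0,1]$. For $b\ge1$ and $a=1/\sqrt{2b}$,
\begin{equation}\label{Tlarge}
T_b(z)=\frac12+\frac{a\sinh(a(2z-1))}{2\cosh a}.
\end{equation}
\end{proposition}

Thus each point $(\xi_b,\psi_b)$ is obtained from a finite linear system and elementary integrals. For the next result, put $\theta_b:=T_b-\frac12$ and $f_b(z):=\frac12\int_0^1\clamp(z-w,-b,b)\de w$.

\begin{proposition}[Rank correlations]\label{propvalues}
\leavevmode
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For $b\in(0,\infty)$, we have $\xi(C_b)=\xi_b$, $\psi(C_b)=\psi_b$ and
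\begin{equation}\label{value}
\xi_b+2b\,\psi_b=\frac{1-(1-b)_+^3}2-b-6\int_0^1f_b(z)\theta_b(z)\de z.
\end{equation}
For $b\ge1$, the formulas \eqref{closed} hold.
\item For $c\in(0,2)$, we have $\xi(D_c)=\tilde\xi_c$ and $\gamma(D_c)=\gamma_c$.
\end{enumerate}
\end{proposition}

The two families treat the diagonal in opposite ways.

\begin{proposition}[Dependence properties]\label{propdep}
\leavevmode
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For $b\in(0,\infty)$, the copula $C_b$ is SD and absolutely continuous, and it gives no mass to some strip $\{|u-v|<\varepsilon\}$ with $\varepsilon>0$.
\item For $c\in(0,2)$, the copula $D_c$ is SI, and the mass it gives to the diagonal lies strictly between $0$ and $1$.
\end{enumerate}
\end{proposition}

In particular, the lower boundary in Theorem~\ref{thmpsi} remains sharp among SD copulas, and the upper boundary in Theorem~\ref{thmgamma} remains sharp among SI copulas.

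\section{Proof of Theorem~\ref{thmpsi}}\label{sec5}

\subsection{Proofs of Lemmas~\ref{lemquant}--\ref{lemT}}

\begin{proof}[Proof of Lemma~\ref{lemquant}]
The set $\{z:q(t,z)\le v\}$ is an initial interval of $[0,1]$, and its length is a version of $h_v(t)$. Hence $h_v(t)^2=2\int_0^1z\ind_{\{q(t,z)\le v\}}\de z$. Integration over $t$ and $v$ gives $\iint h_v(t)^2\de t\de v=2\,\E[Z(1-q(U,Z))]$. Now insert this into \eqref{defxi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemfill}]
Since $W\le C\le M$, the values of $\kappa$ lie in $[\kappa(W),1]$. For $r\in[0,1]$, let $V_r=U$ if $U\le1-r$ and $V_r=2-r-U$ otherwise. The copula of $(U,V_r)$ has $\xi=1$, and it equals $M$ for $r=0$ and $W$ for $r=1$. By \eqref{defpsi}, \eqref{defgamma} and dominated convergence, its value of $\kappa$ is continuous in $r$. So each level set $\{\kappa=y\}$ contains a copula with $\xi=1$.

Mixtures of this copula with a minimiser of $\xi$ stay in the level set. By \eqref{mix}, they attain every value of $\xi$ in $[L(y),1]$. Finally, $L$ is convex because $\xi$ is convex and $\kappa$ is affine.
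\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemcert}]
Adding the inequalities that express optimality of $q(t,z)$ and of $q(t,z')$ gives $(z-z')(q(t,z)-q(t,z'))\ge0$. So $q$ is a quantile representation of a copula $C^*$.

Let $C$ be any copula, with quantile representation $\tilde q$, and put $V=\tilde q(U,Z)$. Since $V$ is uniform, Lemma~\ref{lemquant} yields
\[
J_k(C)=4-12\int_0^1G(v)\de v-12\,\E\bigl[ZV+k(U,V)-G(V)\bigr].
\]
The expression in brackets is pointwise largest for $V=q(U,Z)$. Hence $C^*$ minimises $J_k$. By \eqref{mix}, for $\lambda\in(0,1)$,
\[
0\le J_k\bigl((1-\lambda)C^*+\lambda C\bigr)-J_k(C^*)=\lambda\bigl(J_k(C)-J_k(C^*)-(1-\lambda)\,d(C,C^*)^2\bigr).
\]
Divide by $\lambda$ and let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemT}]
For $T\in C[0,1]$, put $\mathcal AT(z):=b^{-1}\int_z^{z+b}F_T(s)\de s$ and $KT(z):=\int_0^1(b-|z-w|)_+T(w)\de w$. We use Fubini's theorem in \eqref{defF} and the identity $\clamp(x+b,0,b)-\clamp(x,0,b)=(b-|x|)_+$ to obtain
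\[
b\,\mathcal AT(z)=\int_0^1\clamp(z-w+b,0,b)\de w-KT(z).
\]
Thus \eqref{eqT} says that $T=\mathcal AT$. The affine map $\mathcal A$ is a contraction of $C[0,1]$, because $\max_z\int_0^1(1-|z-w|/b)_+\de w<1$. So it has a unique fixed point $T_b$.

If $0\le T\le1$, then $F_T$ is a distribution function, and $\mathcal AT$ is increasing with values in $[0,1]$. Iterating from $T=0$ shows that $T_b$ has these properties as well.

Finally, $2\clamp(x+b,0,b)-(b-|x|)_+-b=\clamp(x,-b,b)$ gives
\begin{equation}\label{centred}
b\bigl(\mathcal AT-\tfrac12\bigr)=f_b-K\bigl(T-\tfrac12\bigr).
\end{equation}
We have $f_b(1-z)=-f_b(z)$, and $K$ commutes with the reflection $z\mapsto1-z$. Hence $\mathcal A$ preserves the symmetry $T(z)+T(1-z)=1$. Iterating from $T=\frac12$ shows that $T_b$ has this symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thmopt}\,(i)}

For $b=0$, the claim is the identity $\xi(C)=d(C,\Pi)^2$. Let $b>0$. We apply Lemma~\ref{lemcert} with $k$ from \eqref{kpsi} and $q=q_b$. Let $P(s)=\int_0^sF_b$, take $I=[0,1+b]$ in \eqref{young}, and set $G(v):=P^*(v)-bv/2$. Then
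\[
zv+\tfrac b2|t-v|-G(v)=\max\Bigl\{zv-P^*(v)+\tfrac{bt}2,\ \ (z+b)v-P^*(v)-\tfrac{bt}2\Bigr\}.
\]
By \eqref{young}, the first expression has maximum $P(z)+bt/2$, attained at $v=F_b(z)$. The second has maximum $P(z+b)-bt/2$, attained at $v=F_b(z+b)$. The second maximum is at least as large as the first if and only if $bt\le P(z+b)-P(z)$. By \eqref{avg}, this means $t\le T_b(z)$. Hence $q_b(t,z)$ is a maximiser for all $(t,z)$, and Lemma~\ref{lemcert} gives the claim. \qed

\subsection{Proofs of Propositions~\ref{propT}, \ref{propvalues}\,(i) and \ref{propdep}\,(i)}

\begin{proof}[Proof of Proposition~\ref{propT}]
Let $T\in C[0,1]$, extended as in Section~\ref{sec4}. By \eqref{defF}, we have $F_T'(s)=1-T(s)+T(s-b)$ for $s\in(0,1+b)\setminus\{1,b\}$. Hence $\mathcal AT$ is $C^1$ and piecewise $C^2$, with $b(\mathcal AT)'(z)=F_T(z+b)-F_T(z)$. It follows that
\[
b(\mathcal AT)''(z)=2T(z)-T(z-b)-T(z+b)\quad\text{for }z\notin\{b,1-b\},\qquad b(\mathcal AT)'(0)=\int_0^{b\wedge1}(1-T).
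\]
So $T_b=\mathcal AT_b$ satisfies \eqref{delay} and \eqref{bc}. Conversely, suppose that $T$ is as in the statement. Then the $C^1$ function $T-\mathcal AT$ has vanishing second derivative off a finite set and vanishing first derivative at $0$, so it is constant. By symmetry, both $T$ and $\mathcal AT$ equal $\frac12$ at $z=\frac12$. Thus $T=\mathcal AT$, that is, $T=T_b$.

For $z$ and $m$ as in the statement, the points $z+(j-1)b$ lie in $(0,1)$ exactly for $j=1,\dots,m$. For $x_j(z):=T(z+(j-1)b)$, equation \eqref{delay} reads
\[
b\,x_j''=2x_j-x_{j-1}-x_{j+1},\qquad x_0=0,\quad x_{m+1}=1.
\]
A particular solution is $x_j=j/(m+1)$. The tridiagonal matrix of this system has the eigenvectors $(\sin\frac{ij\pi}{m+1})_j$, with eigenvalues $4\sin^2\frac{i\pi}{2m+2}$, for $i=1,\dots,m$. So \eqref{modes} is its general solution, and the first part of the proof shows that the remaining conditions determine the coefficients.

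For $b\ge1$, equation \eqref{delay} becomes $b\theta_b''=2\theta_b$. By \eqref{bc}, $\theta_b$ is odd about $\frac12$ and $b\theta_b'(0)=\frac12$. This gives \eqref{Tlarge}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propvalues}\,(i)]
Write $T=T_b$, $\theta=\theta_b$, $B=\ind_{\{U\le T(Z)\}}$, $S=Z+bB$ and $V=F_b(S)$. Let $(Z',B',S')$ be an independent copy of $(Z,B,S)$. Then $\E[ZV]=\E[Z\ind_{\{S'<S\}}]$, while $\E[Z\ind_{\{Z'<Z\}}]=\frac13$. Lemma~\ref{lemquant} and an exchange of the two copies give
\[
\xi(C_b)=12\,\E\bigl[Z(\ind_{\{Z'<Z\}}-\ind_{\{S'<S\}})\bigr]=12\,\E\bigl[(Z-Z')\ind_{\{Z'<Z,\ S<S'\}}\bigr].
\]
The last event is $\{B=0,\ B'=1,\ 0<Z-Z'<b\}$. Hence $\xi(C_b)=\xi_b$.

By \eqref{avg}, we have $F_b(z)\le T(z)\le F_b(z+b)$, so $|U-V|=(2B-1)(V-U)$. Here $\E[(2B-1)U]=\int_0^1T^2-\frac12$. Since $\PP(B=1)=\frac12$,
\[
\E[BV]=\PP(B=1,\ S'<S)=\tfrac18+\tfrac14-\Gamma,\qquad\Gamma:=\iint_{z-w>b}T(w)(1-T(z))\de w\de z,
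\]
where $\frac18$ is the contribution of $B'=1$ and $\frac14-\Gamma$ that of $B'=0$. Therefore $\E|U-V|=\frac34-2\Gamma-\int_0^1T^2$, and \eqref{defpsi} gives $\psi(C_b)=\psi_b$.

Next, $\int_0^1\theta=0$ implies $\psi_b=-\frac12+3\int_0^1\theta^2+6\Gamma$. Thus
\[
\xi_b+2b\psi_b=-b+6b\int_0^1\theta^2+12\iint_{w<z}\bigl((z-w)\wedge b\bigr)\bigl(\tfrac12+\theta(w)\bigr)\bigl(\tfrac12-\theta(z)\bigr)\de w\de z.
\]
We expand the last term in powers of $\theta$. Its constant part is $\frac12(1-(1-b)_+^3)$, and its linear part is $-12\int_0^1f_b\theta$. Its quadratic part is $6\int_0^1\theta K\theta$, because $|x|\wedge b=b-(b-|x|)_+$ and $\int_0^1\theta=0$. By \eqref{centred}, $b\theta+K\theta=f_b$, and \eqref{value} follows.

For $b\ge1$, we have $\Gamma=0$ and $f_b(z)=\frac12(z-\frac12)$. From \eqref{Tlarge} we get
\[
\int_0^1\theta^2=\frac18\Bigl(a\tanh a-\frac{a^2}{\cosh^2a}\Bigr),\qquad\int_0^1f_b\theta=\frac18\Bigl(1-\frac{\tanh a}a\Bigr).
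\]
The first identity gives $\psi_b$ in \eqref{closed}. The second, with \eqref{value} and $2b=a^{-2}$, gives $\xi_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdep}\,(i)]
The function $q_b(t,z)$ is decreasing in $t$, so $C_b$ is SD. The pair $(U,S)$ has a Lebesgue density, so its law is absolutely continuous with respect to the product of its marginals. Applying $F_b$ to the second coordinate shows that $C_b$ is absolutely continuous.

Further, $|U-V|\ge\min\{F_b(Z+b)-T_b(Z),\,T_b(Z)-F_b(Z)\}$. By compactness, it suffices to show that this minimum vanishes at no point $z\in[0,1]$. If it did, then $F_b$ would be constant on $[z,z+b]$ by \eqref{avg}. By \eqref{defF}, this forces $T_b=1$ on $(z,(z+b)\wedge1)$ and $T_b=0$ on $((z-b)_+,z)$. That is impossible, since $T_b$ is continuous and $T_b(0)\le\frac12\le T_b(1)$.
\end{proof}

\subsection{Final proof of Theorem~\ref{thmpsi}}

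The following observation serves for both main theorems.

\begin{lemma}\label{lempath}
Let $\kappa\in\{-2\psi,\frac32\gamma\}$, and let $(E_r)$ be a family of copulas indexed by an interval in $[0,\infty)$. Suppose that
\[
\xi(C)-r\kappa(C)\ge\xi(E_r)-r\kappa(E_r)+d(C,E_r)^2\qquad\text{for all }C\text{ and }r.
\]
Then $r\mapsto\xi(E_r)$ and $r\mapsto\kappa(E_r)$ are continuous and increasing. Moreover, $E_r$ is the only copula with $\xi\le\xi(E_r)$ and $\kappa\ge\kappa(E_r)$.
\end{lemma}

\begin{proof}
The last claim is immediate from the assumption. Let $r<r'$. Adding the inequality for $(r,C=E_{r'})$ to the one for $(r',C=E_r)$ gives
\[
2\,d(E_r,E_{r'})^2\le(r'-r)\bigl(\kappa(E_{r'})-\kappa(E_r)\bigr).
\]
So $\kappa(E_r)$ is increasing. Since $\kappa$ is bounded, $r\mapsto E_r$ is $d$-continuous, and both coefficients are continuous by \eqref{hilbert}. Finally, $\xi(E_{r'})-\xi(E_r)\ge r(\kappa(E_{r'})-\kappa(E_r))\ge0$.
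\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpsi}]
For $b<\infty$, the claims on $C_b$, $\xi_b$ and $\psi_b$ follow from Theorem~\ref{thmopt}\,(i), Proposition~\ref{propvalues}\,(i) and Lemma~\ref{lempath}. By \eqref{closed}, $(\xi_b,\psi_b)\to(\frac12,-\frac12)$ as $b\to\infty$, and $C_\infty$ attains this point by direct calculation. Suppose that $\xi(C)\le\frac12$ and $\psi(C)=-\frac12$. Then Theorem~\ref{thmopt}\,(i) and $\psi_b\ge-\frac12$ give $d(C,C_b)^2\le\frac12-\xi_b\to0$. So $C$ is the limit of $C_b$, and it is therefore unique.

By continuity, every $y\in[-\frac12,0]$ equals $\psi_b$ for some $b\in[0,\infty]$, and then $L(y)=\xi_b$. For $y\in[0,1]$, the Cauchy--Schwarz inequality in \eqref{hilbert} gives $L(y)\ge y^2$, with equality at $(1-y)\Pi+yM$. Lemma~\ref{lemfill} now yields the formula for $\mathcal R_\psi$ and its convexity. Compactness follows because $b\mapsto(\xi_b,\psi_b)$ is continuous on $[0,\infty]$.
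\end{proof}

\begin{proof}[Proof of Corollary~\ref{corpsi}]
By Theorem~\ref{thmopt}\,(i), the unique minimiser is $C_{1/2}$, so it remains to evaluate \eqref{value} at $b=\frac12$. For $z\in[0,\frac12]$, put $u=4z-1$ and $\vartheta(u)=\theta_{1/2}(z)$. In view of the symmetry in \eqref{bc}, equation \eqref{delay} becomes $8\vartheta''(u)=\frac12+2\vartheta(u)+\vartheta(-u)$. Separating odd and even parts gives
\[
\vartheta(u)=-\frac16+A_1\frac{\sinh\alpha u}{\sinh\alpha}+A_2\frac{\cosh\beta u}{\cosh\beta}.
\]
The condition $\vartheta(1)=0$ reads $A_1+A_2=\frac16$, and the second condition in \eqref{bc} reads $\nu_1A_1-\nu_2A_2=\frac16$. Hence
\[
A_1=\frac{1+\nu_2}{6(\nu_1+\nu_2)},\qquad A_2=\frac{\nu_1-1}{6(\nu_1+\nu_2)}.
\]
Moreover, $f_{1/2}(z)=(u^2+6u-7)/64$, and
\[
\int_0^1u\,\frac{\sinh\alpha u}{\sinh\alpha}\de u=8(\nu_1-1),\qquad\int_0^1(u^2-7)\frac{\cosh\beta u}{\cosh\beta}\de u=-\frac{16}3(1+\nu_2).
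\]
Since $f_{1/2}\theta_{1/2}$ is symmetric about $\frac12$, we obtain
\[
\int_0^1f_{1/2}\theta_{1/2}=\frac1{64}\Bigl(\frac{10}9+48(\nu_1-1)A_1-\frac{16}3(1+\nu_2)A_2\Bigr)=\frac5{288}+\frac{(\nu_1-1)(1+\nu_2)}{9(\nu_1+\nu_2)}.
\]
By \eqref{value}, the minimum is $-\frac1{16}$ minus six times this number.
\end{proof}

\section{Proof of Theorem~\ref{thmgamma}}\label{sec6}

Put $m(s,y):=\frac12(|s+y|-|s-y|)$. Then $m(-s,-y)=m(s,y)$, and for $t\ge0$,
\[
m(t,y)=\clamp(y,-t,t),\qquad m(-t,y)=\max\{-t,\,(-y)\wedge t\}.
\]
If $q$ is a quantile representation of $C$ and $Y=2q(U,Z)-1$, then \eqref{defgamma} and Lemma~\ref{lemquant} give
\begin{equation}\label{centredmom}
\gamma(C)=2\,\E[m(X,Y)],\qquad\xi(C)=1-3\,\E[NY].
\end{equation}

\subsection{Proof of Lemma~\ref{lemQ}}

Let $\mathcal S$ be the set of continuous functions $R\colon[0,1]\to[0,1]$ that vanish on $[0,z_c]$. It is complete under the supremum norm.

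\emph{1) Solving \eqref{eqQ} for given $R\in\mathcal S$.}
For $z\in[z_c,1]$ and $v\in\R$, let $\Phi_R(z,v)$ be the right-hand side of \eqref{eqQ} with $v$ in place of $Q(z)$. It is continuous and decreasing in $v$, and Lipschitz in $z$. So $(2-c)v=\Phi_R(z,v)$ has a unique solution $v=Q_R(z)$, which is continuous in $z$.

As $R$ vanishes on $[0,z_c]$, we have $\Phi_R(z_c,0)=0$ and $\Phi_R(1,1)=2-c$. For $v\ge0$ and almost all $z$,
\[
\partial_z\Phi_R(z,v)=1+R(z)+\ind_{\{z+c<1\}}\bigl(1-R(z+c)\bigr)-\ind_{\{z<c\}}\bigl(R(c-z)-v\bigr)_+\ge0.
\]
Thus $\Phi_R(z,0)\ge0$, so $Q_R\ge0$, and $Q_R$ increases from $Q_R(z_c)=0$ to $Q_R(1)=1$. We extend it by $0$ on $[0,z_c]$, by $1$ on $[1,\infty)$, and as an odd function to $\R$.

Let $\mathcal BR$ be the right-hand side of \eqref{eqR} with $Q=Q_R$. It is continuous. The choices $\lambda=0$ and $\lambda=c$ give $\mathcal BR(z)\ge0\vee Q_R(z-c)$. Since $\lambda\le2c-\lambda$, we also have $\mathcal BR(z)\le Q_R(z)$. Hence $\mathcal B$ maps $\mathcal S$ into itself, and solutions of the system correspond to its fixed points.

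\emph{2) Contraction.}
Let $R,\tilde R\in\mathcal S$ and $\delta=\|R-\tilde R\|_\infty$. The function $v\mapsto(2-c)v-\Phi_R(z,v)$ has slope at least $2-c$. With $v=Q_{\tilde R}(z)$, it follows that
\[
(2-c)\,|Q_R(z)-Q_{\tilde R}(z)|\le|\Phi_R(z,v)-\Phi_{\tilde R}(z,v)|.
\]
The difference on the right is the integral over $w\in(z_c,1)$ of
\[
-\ind_{\{z<w<z+c\}}\bigl(R(w)-\tilde R(w)\bigr)+\ind_{\{w<c-z\}}\bigl((R(w)-v)_+-(\tilde R(w)-v)_+\bigr).
\]
Each of the two terms is at most $\delta$ in absolute value, and they never have the same strict sign. So their sum is at most $\delta$ in absolute value, and it vanishes outside
\[
\Omega:=\{(z,w)\in(z_c,1)^2:z<w<z+c\ \text{ or }\ w<c-z\}.
\]
Consequently, $\|Q_R-Q_{\tilde R}\|_{L^1(0,1)}\le\delta|\Omega|/(2-c)$. Splitting $\Omega$ along the line $w=z$, we find
\[
|\Omega|=\Bigl(c-\frac{c^2}2\Bigr)+\frac{c^2}4\quad\text{for }c\le1,\qquad|\Omega|=\Bigl(\frac12+\frac14\Bigr)(2-c)^2\quad\text{for }c\ge1.
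\]
In both cases, $|\Omega|\le\frac34c(2-c)$.

The function $Q_R-Q_{\tilde R}$ is odd and vanishes on $[1,\infty)$. Its integral over $[z-\lambda,z]$ therefore equals its integral from $|z-\lambda|$ to $z$, which is bounded by its $L^1(0,1)$-norm. Since $2c-\lambda\ge c$, we obtain
\[
\|\mathcal BR-\mathcal B\tilde R\|_\infty\le\tfrac1c\,\|Q_R-Q_{\tilde R}\|_{L^1(0,1)}\le\tfrac34\,\delta.
\]
Banach's fixed point theorem gives existence and uniqueness, as well as the rate in Remark~\ref{remmain}\,(c).

\emph{3) Uniformity.}
The law of $Y=p(X,N)$ is symmetric by construction, so it suffices to show that $\PP(|Y|\le v)=v$ for $v\in[0,1)$. Let $z\in[z_c,1)$ be the largest point with $Q(z)=v$. Then $Q(w)\le v$ if and only if $w\le z$. By symmetry, $2\,\PP(|Y|\le v)$ is the area of $\{(s,w)\in[-1,1]\times[0,1]:|p(s,w)|\le v\}$. We go through the three cases in \eqref{defp}.
\begin{itemize}
\item In the first case, $|p|\le v$ if and only if $w\le z-c$, or $w\le z$ and $s\le v$. The area is $(z-c)_++v\,(z\wedge c)$.
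\item In the second case, $|p|\le v$ if and only if $w\le z$. The area is $\int_0^zR$.
\item In the third case, $|p|\le v$ always holds if $|w-c|\le z$, and never if $w>c+z$. If $w<c-z$, it holds exactly for $s\ge-v$. The area is $\int_{(c-z)_+}^{(z+c)\wedge1}(1-R)+\int_0^{(c-z)_+}(v-R)_+$.
\end{itemize}
We add these areas, using $(v-R)_+=v-R+(R-v)_+$ and $(z\wedge c)+(c-z)_+=c$. The sum is $cv+\Phi_R(z,v)$, which equals $2v$ by \eqref{eqQ}. \qed

\subsection{Proof of Theorem~\ref{thmopt}\,(ii)}

The case $c=0$ is as in part (i). For $c>0$, we apply Lemma~\ref{lemcert} with $k$ from \eqref{kgamma}. We pass to the centred coordinates $s$, $w$, $y$ of $t$, $z$, $v$, and absorb the term linear in $y$ into the multiplier. It then suffices to find a continuous $G$ on $[-1,1]$ such that, for all $(s,w)$, the point $p(s,w)$ maximises
\[
\varphi(y):=wy+c\,m(s,y)-G(y),\qquad y\in[-1,1].
\]

For $c=2$, we have $D_2=M$ and $p(s,w)=s$. With $G(y)=|y|$, the triangle inequality gives
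\[
\varphi(y)\le wy+|s|-|s-y|\le ws+|s|=\varphi(s).
\]

Now let $0<c<2$. Put $P(z)=\int_0^zQ$ and $G:=P^*$, with $I=[-3,3]$ in \eqref{young}. Both functions are even. Since $\varphi$ is unchanged when $s$, $w$ and $y$ all change sign, we may assume that $w\ge0$. We shall use that
\begin{equation}\label{minlin}
c\,(x\wedge t)\le\lambda x+(c-\lambda)t\qquad\text{for }\lambda\in[0,c],
\end{equation}
with equality if $x=t$, if $\lambda=0$ and $x\ge t$, or if $\lambda=c$ and $x\le t$.

\emph{Case $s=t\ge0$.}
Here $\varphi(|y|)\ge\varphi(y)$, so we only need to consider $y\ge0$, where $m(t,y)=y\wedge t$. By \eqref{minlin} and \eqref{young},
\[
\varphi(y)\le P(w+\lambda)+(c-\lambda)t\qquad\text{for all }\lambda\in[0,c].
\]
Choose $\lambda=0$ if $t<Q(w)$, and $\lambda=c$ if $t>Q(w+c)$. Otherwise choose $\lambda$ with $Q(w+\lambda)=t$, which is possible because $Q$ is continuous. In each case $Q(w+\lambda)=p(s,w)$, and both inequalities are equalities at this point.

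\emph{Case $s=-t<0$.}
Here $\varphi=\varphi_1\vee\varphi_2$, where
\[
\varphi_1(y)=wy-ct-G(y),\qquad\varphi_2(y)=wy+c\,\bigl((-y)\wedge t\bigr)-G(y).
\]
By \eqref{young}, $\varphi_1$ has maximum $P(w)-ct$, attained at $y_1=Q(w)$. By \eqref{minlin} and \eqref{young},
\[
\varphi_2(y)\le P(w-\lambda)+(c-\lambda)t\qquad\text{for all }\lambda\in[0,c].
\]
Choose $\lambda=c$ if $Q(w-c)>-t$. Otherwise choose $\lambda$ with $Q(w-\lambda)=-t$, which is possible because $Q(w)\ge0$. Then equality holds at $y_2=Q(w-\lambda)=s\vee Q(w-c)$. So $y_2$ maximises $\varphi_2$, and
\[
\max\varphi_2=\min_{0\le\lambda\le c}\bigl(P(w-\lambda)+(c-\lambda)t\bigr).
\]
Thus $\max\varphi_1>\max\varphi_2$ if and only if $P(w)-P(w-\lambda)>(2c-\lambda)t$ for some $\lambda\in[0,c]$. By \eqref{eqR}, this means $t<R(w)$. Hence $\varphi$ is maximised by $y_1$ if $t<R(w)$ and by $y_2$ otherwise, which is the rule \eqref{defp}.

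Since $p(X,N)$ is uniform by Lemma~\ref{lemQ}, Lemma~\ref{lemcert} applies and proves the claim. \qed

\subsection{Proofs of Propositions~\ref{propvalues}\,(ii) and \ref{propdep}\,(ii)}

\begin{proof}[Proof of Proposition~\ref{propvalues}\,(ii)]
By \eqref{centredmom} and symmetry,
\[
\xi(D_c)=1-\frac32\int_0^1w\int_{-1}^1p(s,w)\de s\de w,\qquad\gamma(D_c)=\int_0^1\int_{-1}^1m\bigl(s,p(s,w)\bigr)\de s\de w.
\]
Fix $w\in[0,1]$. The three cases in \eqref{defp} contribute $\Lambda_+(w)+\frac12Q(w)^2$, $Q(w)R(w)$ and $-\Lambda_-(w)$ to the first inner integral. Since $Q(w-c)\le R(w)\le Q(w)$, the second integrand equals $s\wedge Q(w+c)$, $-|s|$ and $|s|\wedge Q(c-w)$ in the three cases. The corresponding contributions are $\Lambda_+(w)$, $-\frac12R(w)^2$ and $\Lambda_-(w)$. This gives \eqref{xigammac}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdep}\,(ii)]
By \eqref{defp}, the function $p(s,w)$ is increasing in $s$, so $D_c$ is SI. For $w\ge0$, we have $p(s,w)=s$ if $Q(w)\le s\le Q(w+c)$, and $p(s,w)>s$ if $0\le s<Q(w)$. Both sets have positive area, because $Q$ increases continuously from $0$ to $1$ on $[0,1]$.
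\end{proof}

\subsection{Final proof of Theorem~\ref{thmgamma}}

\begin{proof}[Proof of Theorem~\ref{thmgamma}]
The claims on $D_c$, $\tilde\xi_c$ and $\gamma_c$ follow from Theorem~\ref{thmopt}\,(ii), Proposition~\ref{propvalues}\,(ii) and Lemma~\ref{lempath}. By continuity, every $y\in[0,1]$ equals $\gamma_c$ for some $c\in[0,2]$, and then $L(y)=\tilde\xi_c$. Replacing $U$ by $1-U$ preserves $\xi$ and changes the sign of $\gamma$, so $L(-y)=L(y)$. Lemma~\ref{lemfill} yields the formula for $\mathcal R_\gamma$ and its convexity. Compactness follows because $c\mapsto(\tilde\xi_c,\gamma_c)$ is continuous on $[0,2]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corgamma}]
The first inequality is the Cauchy--Schwarz inequality in \eqref{hilbert}. To see that it is optimal, let $f\ne0$ be smooth with compact support in $(0,1)^2$, and suppose that $\int_0^1f(t,v)\de t=0$ for all $v$. For small $\varepsilon>0$, the function $h_v(t)=v+\varepsilon f(t,v)$ defines a copula with
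\[
\gamma^2/\xi=\tfrac49\,\langle f,H_M-H_W\rangle^2/\|f\|^2.
\]
Such functions $f$ are dense among the $L^2$-functions with vanishing $t$-integrals, and $H_M-H_W$ is one of the latter. So the ratio comes arbitrarily close to $\frac49\cdot3=\frac43$.

The second inequality is Theorem~\ref{thmopt}\,(ii) with $c=2$, applied to $C$ and to its reflection. For $0<c<2$, we have $D_c\ne M$ by Proposition~\ref{propdep}\,(ii). Theorem~\ref{thmopt}\,(ii) with $C=M$ then gives $1-\tilde\xi_c>\frac{3c}2(1-\gamma_c)$, where $\gamma_c\ge0$. So no constant below $3$ is admissible. The last claim is Theorem~\ref{thmopt}\,(ii) with $c=\frac23$.
\end{proof}

\end{document}
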